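\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ini}{{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Coherent states and the classical limits of quantum evolution\\ with smooth complex potentials}
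\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The semiclassical limit of the dynamics of a coherent state in a smooth complex potential $V(t,x)$ on a torus is investigated, in every dimension and on every finite time interval. Any continuous phase space curve $(P,Q)$ which the normalised state follows as $\hbar\to0$ is shown to obey, in an integrated form, the inequality $(\dot Q-P)\cdot\nabla\Im V\geq0$. This is what remains of the equation of motion of Graefe and Schubert if the metric in it is left arbitrary. The main result is that there is no further law. For a generic, $\hbar$-independent potential, every solution of the inequality which starts at the centre of the initial state is followed along some sequence $\hbar\to0$. For every non-degenerate potential, including analytic ones, every such solution becomes the full limit after a change of the potential of size $O(\hbar^\infty)$. In particular the force plays no role in the classical limit. For a generic time independent potential the state is shown to jump immediately to the maximum of $\Im V$ along a sequence $\hbar\to0$, so that an Ehrenfest theorem fails in this case too.
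\end{abstract}

\section{Introduction}

We determine the classical motions which emerge from the Schr\"odinger equation with a smooth complex potential in the semiclassical limit. Complex potentials model gain and loss in quantum mechanics and in optics \cite{Moi11,GRS16}. We consider the regime in which the imaginary part does not depend on $\hbar$. The norm of a state then changes on the scale $\ue^{Ct/\hbar}$, and the question is where in phase space the normalised state is found.

For a Hermitian Hamiltonian a coherent state follows the Hamiltonian flow \cite{Hep74,Hel75}. For the non-Hermitian case Graefe and Schubert \cite{GS11} derived from a Gaussian ansatz an Ehrenfest theorem, in which the centre is driven by a Hamiltonian and a gradient vector field, and the metric defining the gradient obeys an equation of its own. In \cite{GS12} they showed that for quadratic Hamiltonians this is the projection of the complex Hamiltonian flow, and they placed this result in a programme of finding the classical dynamics of general non-Hermitian operators. The quadratic theory has since been extended to Hagedorn wave packets \cite{LST18}, which have been used to construct quasimodes \cite{Arn20}. For real analytic Hamiltonians and short times the geometry was developed by Burns, Lupercio and Uribe \cite{BLU13}, and Deleporte and Zelditch \cite{DZ22} described the propagator of anti-Hermitian Toeplitz operators. They also stress that the accuracy $O(\hbar^\infty)$ of the smooth theory cannot control the exponential growth of errors. Ginzburg, Rademacher and De Palma \cite{GRD26} recently showed that the mean-field analogue of the Gaussian approximation can fail, and solved a model whose limit exists but obeys a different equation. Jumps of wave packets have been found in lattice models, see e.g.\ \cite{HO26}. These works leave open whether a smooth non-Hermitian Hamiltonian has a classical limit at all, and which law holds beyond short times.

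Here we answer both questions for Schr\"odinger operators on a torus. We show that all continuous limit trajectories satisfy one scalar inequality, and that for a generic potential the solution with a single, fixed initial coherent state has all solutions of this inequality as limit trajectories. Thus no modification of the equations of \cite{GS11}, and no other deterministic law, describes the limit for general smooth potentials.

Some of the ingredients are borrowed from other contexts. The inequality comes from a logarithmic convexity computation of the kind used in \cite{EKPV08}, and it is a space-time version of the bracket condition for quasimodes \cite{Dav99,DSZ04}. The idea of gluing approximate solutions which dominate in turn, and of dividing the error by the solution to define a potential, is due to Cohen and Pli\'s, see \cite{Hor75}. The instability of non-Hermitian spectra under tiny potentials, and the use of subharmonicity in its study, are known from the work of Hager \cite{Hag06}. What makes our construction global in space and time is a very fast plane wave of small amplitude, which is emitted and absorbed by the wave packet and covers the rest of the torus.

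The paper is organised as follows. In Section \ref{sec:limits} we derive the inequality and formulate the main results. They are proved in Section \ref{sec:dyn}, where we treat first the classical and then the quantum evolution, and discuss some examples. Section \ref{sec:static} is concerned with time independent potentials.

\section{Coherent states and classical limits}\label{sec:limits}

Let $\T^n=\R^n/2\pi\Z^n$ with $n\geq1$, fix any $T>0$, and let $\cV=C^\infty([0,T]\times\T^n,\C)$ with its usual Fr\'echet topology. For $V\in\cV$ we write $\Gamma=\Im V$, and $\nabla\Gamma$ and $\Gamma''$ denote the gradient and the Hessian with respect to position. Points in phase space are denoted by $z=(p,q)\in\R^n\times\T^n$. We write $\abs{q-q'}$ for the distance on the torus and set $\abs{z-z'}=\abs{p-p'}+\abs{q-q'}$.

Recall that a real centre $Z=(P,Q)$ and a symmetric $B\in M_n(\C)$ with $\Im B>0$ define the coherent state
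\begin{equation}
\psi_Z^B(x)=\ue^{\frac{\ui}{\hbar}[P\cdot(x-Q)+\frac12(x-Q)\cdot B(x-Q)]}\,,
\end{equation}
where we have dropped the normalising factor. We fix $Z_\ini=(P_\ini,Q_\ini)$ and $B_\ini$, and let $\psi^V_\hbar(t)$ be the solution of
\begin{equation}\label{eq:Schr}
\ui\hbar\pa_t\psi=-\frac{\hbar^2}{2}\Delta\psi+V\psi\,,\qquad
\psi(0,x)=\psi_\ini(x):=\sum_{j\in\Z^n}\psi^{B_\ini}_{Z_\ini}(x+2\pi j)\,.
\end{equation}
For fixed $\hbar$, Duhamel's formula shows that the solution exists and is unique for every continuous $V$, that $\psi^V_\hbar(t)\neq0$, and that $V\mapsto\psi_\hbar^V\in C([0,T],L^2)$ is continuous in the supremum norm. It is smooth if $V$ is. With $\la\hat A\ra_\psi=\la\psi,\hat A\psi\ra/\norm{\psi}^2$ we have
\begin{equation}\label{eq:norm}
\hbar\frac{\ud}{\ud t}\log\norm{\psi}=\la\Gamma\ra_\psi\,.
\end{equation}

To measure how well a state is localised at a phase space point we set, with $\hat p=-\ui\hbar\nabla$,
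\begin{equation}
d(\psi,Z):=\big\la\,\abs{x-Q}+\min(\abs{\hat p-P},1)\,\big\ra_\psi\,.
\end{equation}
Note that $d(\psi,Z)\leq d(\psi,Z')+\abs{Z-Z'}$. We say that a family or sequence $\psi_\hbar(t)$ \emph{follows} a continuous curve $Z(t)$ if
\begin{equation}
\sup_{0\leq t\leq T}d(\psi_\hbar(t),Z(t))\to0\qquad\text{as }\hbar\to0\,,
\end{equation}
i.e., if the distributions of position and momentum concentrate at $Q(t)$ and $P(t)$.

For $\cH=\frac12\abs{p}^2+V$ the equation for the centre proposed in \cite{GS11} is
\begin{equation}\label{eq:GS}
\dot Z=\Omega\nabla_z\Re\cH+G^{-1}\nabla_z\Im\cH\,,\qquad\text{or equivalently}\qquad B(\dot Q-P)=\dot P+\nabla V\,.
\end{equation}
Here $\Omega$ is the standard symplectic matrix and $G$ is the phase space metric associated with $B$, see \cite{GS12}. The imaginary part of the second form reads $\dot Q-P=(\Im B)^{-1}\nabla\Gamma$. Whatever the metric does, we therefore have
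\begin{equation}\label{eq:ineq}
(\dot Q-P)\cdot\nabla\Gamma(t,Q)\geq0\,.
\end{equation}
To formulate this condition without derivatives of the curve, let
\begin{equation}
b(t,p,q):=\pa_t\Gamma(t,q)+p\cdot\nabla\Gamma(t,q)\,.
\end{equation}
We call a continuous curve $Z=(P,Q)$ on $[0,T]$ \emph{admissible} if $Z(0)=Z_\ini$ and
\begin{equation}\label{eq:adm}
\Gamma(t',Q(t'))-\Gamma(t,Q(t))\geq\int_t^{t'}b(s,Z(s))\,\ud s\qquad\text{for all }t\leq t'\,.
\end{equation}
If $Q$ is continuously differentiable then \eqref{eq:adm} is the same as \eqref{eq:ineq}. This part of \eqref{eq:GS} holds for the exact quantum dynamics, for all potentials and all times.

\begin{thm}\label{thm:law}
Let $V,W_\hbar\in\cV$ with $\sup\abs{W_\hbar}=O(\hbar)$. If $\psi^{V+W_\hbar}_\hbar$ follows a continuous curve $Z$ along some sequence $\hbar\to0$, then $Z$ is admissible.
\end{thm}

\begin{proof}
Clearly $Z(0)=Z_\ini$. Choose $\chi\in C_c^\infty(\R^n)$ equal to one within distance one of the range of $P$, and set $v=\chi(\hat p)\psi$. Since $\psi$ follows $Z$, we have uniformly in $t$
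\begin{equation}\label{eq:loc}
\norm{v-\psi}+\norm{(\hat p-P(t))v}+\norm{\,\abs{x-Q(t)}\,v}=o(\norm{\psi})\,.
\end{equation}
Expanding $V$ in a Fourier series gives $\norm{[\chi(\hat p),V]}=O(\hbar)$. Hence $\ui\hbar\pa_tv=(\frac12\hat p^2+V)v+f$ with $\norm{f}=O(\hbar)\norm{v}$. With $\tilde\Gamma=\Gamma-\la\Gamma\ra_v$ and $\hat b=\pa_t\Gamma+\frac12(\hat p\cdot\nabla\Gamma+\nabla\Gamma\cdot\hat p)$ we find
\begin{equation}
\frac{\ud}{\ud t}\la\Gamma\ra_v=\la\hat b\ra_v+\frac{2}{\hbar}\,\frac{\norm{\tilde\Gamma v}^2+\Im\la\tilde\Gamma v,f\ra}{\norm{v}^2}
\geq\la\hat b\ra_v-\frac{\norm{f}^2}{2\hbar\norm{v}^2}=\la\hat b\ra_v-O(\hbar)\,.
\end{equation}
By \eqref{eq:loc}, $\la\Gamma\ra_v\to\Gamma(t,Q(t))$ and $\la\hat b\ra_v\to b(t,Z(t))$ uniformly, and integration gives \eqref{eq:adm}.
\end{proof}

For a converse we have to exclude real potentials. We call $V\in\cV$ \emph{non-degenerate} if
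\begin{itemize}
\item[(a)] the $n\times(n+1)$ matrix $(\pa_t\nabla\Gamma,\Gamma'')$ has rank $n$ wherever $\nabla\Gamma=0$,
\item[(b)] the $x$-derivatives of $\Gamma$ of orders one, two and three have no common zero,
\item[(c)] $\nabla\Gamma(0,Q_\ini)\neq0$.
\end{itemize}
These conditions are open by compactness and dense by the transversality theorem. They hold, for instance, if $\Gamma$ is a time independent Morse function and $Q_\ini$ is not a critical point. Our main results are the following two theorems.

\begin{thm}\label{thm:pert}
Let $V$ be non-degenerate and let $Z$ be a continuous curve. Then $Z$ is admissible if and only if there are potentials $W_\hbar\in\cV$, with $\norm{W_\hbar}_{C^m}=O(\hbar^m)$ for every $m$, such that $\psi_\hbar^{V+W_\hbar}$ follows $Z$ as $\hbar\to0$.
\end{thm}

For a generic potential no perturbation is needed. As usual a set is called residual if it contains a countable intersection of open dense sets.

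\begin{thm}\label{thm:gen}
There is a residual set $\mathcal R\subset\cV$ such that for every $V\in\mathcal R$ and every continuous curve $Z$ the following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is admissible,
\item[(ii)] $\psi^V_{\hbar}$ follows $Z$ along some sequence $\hbar\to0$.
\end{itemize}
\end{thm}

Note that the set of limit trajectories does not depend on $\Re V$ or on $B_\ini$.

\section{Schr\"odinger dynamics with smooth complex potentials}\label{sec:dyn}

In this section $V$ is non-degenerate and $Z$ is admissible, and we abbreviate
\begin{equation}
\gamma(t):=\Gamma(t,Q(t))\,,\qquad\beta(t):=b(t,Z(t))\,.
\end{equation}
We first approximate $Z$ by a chain of short wave packet trajectories, each of which starts at a larger value of $\Gamma$ than the one at which its predecessor ends. In a superposition each packet then outgrows the previous one, which gives an approximate solution following the chain. Since the errors could be amplified by a factor $\ue^{CT/\hbar}$, we finally have to turn this into an exact solution for a nearby potential.

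\subsection{Classical evolution}

We begin by making the inequality \eqref{eq:adm} strict. Where $\nabla\Gamma\neq0$ it suffices to shift the momentum, so the work lies in the passages through critical points.

\begin{lem}\label{lem:level}
For every $r\in(0,1)$ there are $\sigma>0$ and a real $g\in C^\infty([0,T])$ with $g(0)>0$, such that for each $t\in[0,T]$ there is a point $z=(p,q)$ with
\begin{equation}\label{eq:level}
\abs{z-Z(t)}\leq2r\,,\qquad\Gamma(t,q)=\gamma(t)+g(t)\,,\qquad b(t,z)\leq\beta(t)+\dot g(t)-\sigma\,.
\end{equation}
\end{lem}

\begin{proof}
Let
\begin{equation}
\underline b(t,q):=\min_{\abs{p-P(t)}\leq r}b(t,p,q)=b(t,P(t),q)-r\abs{\nabla\Gamma(t,q)}\,,
\end{equation}
and let $D_t$ be the set of $q$ with $\abs{q-Q(t)}<r$ and $\underline b(t,q)<\beta(t)$. Call $t$ \emph{free} if $D_t$ contains a path on which $\Gamma(t,\cdot)-\gamma(t)$ takes both signs. The same path then works for nearby times, so the set $\Sigma$ of times which are not free is compact. If $\nabla\Gamma(t,Q(t))\neq0$, then $D_t$ is a neighbourhood of $Q(t)$ and $t$ is free. In particular $0\notin\Sigma$. For $t\in\Sigma$ we set
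\begin{equation}
A_t:=\Gamma''(t,Q(t))\,,\qquad\xi_t:=\nabla_qb(t,Z(t))=\pa_t\nabla\Gamma(t,Q(t))+A_tP(t)\,.
\end{equation}

We claim that for $t_*\in\Sigma$ there are a sign $\varsigma(t_*)=\pm1$, $c>0$ and $s_*\in(0,r)$, such that for every $t$ near $t_*$ some unit vector $v$ satisfies
\begin{equation}\label{eq:descent}
\begin{aligned}
&\underline b(t,Q(t)+sv)\leq\beta(t)-cs\quad\text{for }0\leq s\leq s_*\,,\\
&\varsigma(t_*)\,[\Gamma(t,Q(t)+s_*v)-\gamma(t)]\geq c\,.
\end{aligned}
\end{equation}
If $A_{t_*}\neq0$, choose a unit vector $e$ with $a:=e\cdot A_{t_*}e\neq0$, and $\rho\in(0,r)$ such that both numbers $e\cdot\xi_{t_*}\pm\rho a$ are non-zero. Since $b$ is affine in $p$, for each $t$ one of the momenta $p=P(t)\pm\rho e$ satisfies $b(t,p,Q(t))\leq\beta(t)$. For $(t,q)$ near $(t_*,Q(t_*))$ the derivative $e\cdot\nabla_qb(t,p,q)$ is close to the corresponding non-zero number. So if $s_*$ is small, one of $v=\pm e$ satisfies the first line of \eqref{eq:descent}. The second line holds for both, with $\varsigma=\operatorname{sgn}a$, by Taylor's formula at $t_*$ and continuity in $t$. If $A_{t_*}=0$, then $n=1$ and $\xi_{t_*}\neq0$ by (a), and $\pa_x^3\Gamma(t_*,Q(t_*))\neq0$ by (b). In this case we take $p=P(t)$, $v=-\operatorname{sgn}\xi_{t_*}$ and $\varsigma=\operatorname{sgn}(v\,\pa_x^3\Gamma)$.

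Next we show that $\varsigma$ is locally constant on $\Sigma$. Otherwise there is a $t\in\Sigma$ at which \eqref{eq:descent} holds with both signs, for vectors $v_+$ and $v_-$. The two segments, without the point $Q(t)$, lie in $D_t$. As $\nabla\Gamma(t,Q(t))=0$, we have for $s\geq0$ and bounded $v$
\begin{equation}\label{eq:cone}
\underline b(t,Q(t)+sv)=\beta(t)+s\,(\xi_t\cdot v-r\abs{A_tv})+O(s^2)\,.
\end{equation}
Thus $v_\pm$ lie outside the closed convex cone $\{v:\xi_t\cdot v\geq r\abs{A_tv}\}$, which by (a) contains no line. If $n\geq2$, the complement of such a cone is path connected. By \eqref{eq:cone} a small multiple of a path from $v_+$ to $v_-$ in the complement joins the two segments inside $D_t$, so $t$ is free. If $n=1$ and $v_+=v_-$, the segments overlap and $t$ is again free. If $n=1$ and $v_+=-v_-$, then \eqref{eq:cone} forces $A_t\neq0$. Hence $\Gamma-\gamma(t)$ has the sign of $A_t$ at the beginning of both segments, and changes sign on one of them. In all cases we have contradicted $t\in\Sigma$.

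We can therefore choose a smooth $g_0$ with $g_0(0)=1$ which equals $\varsigma(t_*)$ near each $t_*\in\Sigma$. We set $g=\eta g_0$ with $\eta>0$ small. Cover $\Sigma$ by finitely many relatively open intervals on which \eqref{eq:descent} holds and $g_0=\varsigma(t_*)$. On these $\dot g=0$, and the intermediate value theorem gives $s\leq s_*$ with $\Gamma(t,Q(t)+sv)=\gamma(t)+g(t)$. Necessarily $s\geq\eta/\sup\abs{\nabla\Gamma}$, so \eqref{eq:level} follows from \eqref{eq:descent}. The remaining times form a compact set of free times. By compactness there is a $c'>0$ such that for each of them there is a path in $D_t$ on which $\underline b\leq\beta(t)-c'$ and $\Gamma-\gamma(t)$ takes all values in $[-c',c']$. This gives \eqref{eq:level} as soon as $\abs{g}+\abs{\dot g}\leq c'/2$.
\end{proof}

Let us now introduce the wave packets. With $\cL:=\ui\hbar\pa_t+\frac{\hbar^2}{2}\Delta-V$ we have
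\begin{equation}\label{eq:eik}
\cL\,\ue^{\ui S/\hbar}=-E\,\ue^{\ui S/\hbar}\,,\qquad E:=\pa_tS+\tfrac12\nabla S\cdot\nabla S+V-\tfrac{\ui\hbar}{2}\Delta S\,.
\end{equation}
Fix $N\geq2$. With $y=x-q(t)$ we make the ansatz
\begin{equation}\label{eq:ansatz}
S(t,x)=s_0(t)+p(t)\cdot y+\tfrac12y\cdot B(t)y+\sum_{3\leq\abs{\alpha}\leq N}s_\alpha(t)y^\alpha\,,
\end{equation}
where $p$ and $q$ are real, and we require that $E=O(\abs{y}^{N+1})$. The terms of order zero and one give
\begin{align}
\dot s_0&=p\cdot\dot q-\tfrac12\abs{p}^2-V(t,q)+\tfrac{\ui\hbar}{2}\tr B\,,\label{eq:s0}\\
B(\dot q-p)&=\dot p+\nabla V(t,q)-\tfrac{\ui\hbar}{2}\nabla\Delta S|_{y=0}\,.\label{eq:centre}
\end{align}
As long as $\Im B>0$, the imaginary part of \eqref{eq:centre} determines $\dot q$ and the real part then determines $\dot p$. The terms of orders $2$ to $N$ express $\dot B$ and $\dot s_\alpha$ as polynomials in $\hbar$, $\dot q$, $p$, $B$, the $s_\alpha$ and the derivatives of $V$ at $q$. We thus obtain a closed system of ordinary differential equations, which is smooth in $\hbar\in[0,1]$. We call these the \emph{packet equations}. At $\hbar=0$ they imply
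\begin{equation}\label{eq:rate}
\frac{\ud}{\ud t}\Gamma(t,q(t))=b(t,p,q)+\nabla\Gamma\cdot(\Im B)^{-1}\nabla\Gamma\,,
\end{equation}
so a strongly squeezed packet nearly saturates \eqref{eq:adm}.

\begin{lem}\label{lem:chain}
For $r\in(0,1)$ and $N\geq2$ there are times $0=t_0<t_1<\dots<t_J=T$ and solutions of the packet equations with $\hbar=0$, defined near $[t_j,t_{j+1}]$ and with centres $z_j=(p_j,q_j)$, such that
\begin{equation}\label{eq:chain}
\abs{z_j(t)-Z(t)}<3r\quad(0\leq j<J)\,,\qquad\Gamma(t_j,q_j(t_j))>\Gamma(t_j,q_{j-1}(t_j))\quad(1\leq j<J)\,.
\end{equation}
The first solution starts from $Z_\ini$, $B_\ini$ and $s_\alpha=0$.
\end{lem}

\begin{proof}
Take $g$ and $\sigma$ from Lemma \ref{lem:level}, and $\lambda=2\sup\abs{\nabla\Gamma}^2/\sigma$. For each time $t_*$ start a solution at a point given by \eqref{eq:level}, with $B=\ui\lambda I$ and $s_\alpha=0$. These data lie in a compact set, and initially the right hand side of \eqref{eq:rate} is at most $\beta+\dot g-\sigma/2$. So there is a $\delta>0$, independent of $t_*$, such that for $\abs{t-t_*}\leq2\delta$ the solution exists, its centre is within $3r$ of $Z(t)$, and $\frac{\ud}{\ud t}\Gamma(t,q(t))<\beta(t)+\dot g(t)$. Together with \eqref{eq:adm} this gives
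\begin{equation}
\Gamma(t,q(t))<\gamma(t)+g(t)\qquad\text{for }t_*<t\leq t_*+\delta\,.
\end{equation}
Since $g(0)>0$, the solution starting from $Z_\ini$ and $B_\ini$ at $t_*=0$ satisfies the same inequality, and stays within $3r$ of $Z$, if we decrease $\delta$. For $j\geq1$ we have $\Gamma(t_j,q_j(t_j))=\gamma(t_j)+g(t_j)$, so any partition with mesh at most $\delta$ will do.
\end{proof}

\subsection{Quantum evolution}

For smooth functions depending on $\hbar$ we write $f=O_k(\hbar^a)$ if $\sup\abs{\pa_{t,x}^\alpha f}=O(\hbar^{a-k\abs{\alpha}})$ for every $\alpha$. Multiplicative constants may depend on $N$ and on the chain, but never on $\hbar$, which is always assumed to be sufficiently small.

\begin{lem}\label{lem:approx}
For $\eps\in(0,1)$ and $N\geq2$ there are smooth functions $u(t,x)$ and $\nu(t)>0$, with $\nu(0)=1$ and $\hbar\dot\nu/\nu=O_1(1)$, such that with $L:=\nu^{-1}\cL\nu=\cL+\ui\hbar\dot\nu/\nu$ we have, uniformly in $t$,
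\begin{itemize}
\item[(i)] $u=O_1(1)$, $Lu=O_1(\hbar^{N/2})$ and $u(0)-\psi_\ini=O_1(\hbar^\infty)$,
\item[(ii)] $\hbar\abs{\nabla u}\leq C\abs{u}+O(\hbar^\infty)$,
\item[(iii)] $\norm{u(t)}^2\leq C\hbar^{n/2}$, and $\abs{u(t,\cdot)}\geq c_0>0$ on some ball of radius $\sqrt\hbar$,
\item[(iv)] $d(u(t),Z(t))\leq\eps$.
\end{itemize}
\end{lem}

\begin{proof}
Take the chain from Lemma \ref{lem:chain} with $r=\eps/7$. Define $\Lambda_j(t)$ by $\dot\Lambda_j=\Gamma(t,q_j(t))$, $\Lambda_0(0)=0$ and $\Lambda_j(t_j)=\Lambda_{j-1}(t_j)$. Let $S_j$ be the phase \eqref{eq:ansatz} obtained from the packet equations with $\hbar>0$, with the same data at $t_j$ and with $s_0(t_j)=-\ui\Lambda_j(t_j)$. Its centre and coefficients differ by $O(\hbar)$ from those at $\hbar=0$. By \eqref{eq:s0} we have $-\Im s_0=\Lambda_j+O(\hbar)$, and hence for $y$ in a fixed neighbourhood of zero
\begin{equation}\label{eq:gauss}
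c\,\ue^{(\Lambda_j-C\abs{y}^2)/\hbar}\leq\abs{\ue^{\ui S_j/\hbar}}\leq C\,\ue^{(\Lambda_j-c\abs{y}^2)/\hbar}\,.
\end{equation}

By \eqref{eq:chain} there is a small $\tau>0$ such that $\dot\Lambda_j-\dot\Lambda_{j-1}\geq c$ on the disjoint intervals $\abs{t-t_j}\leq2\tau$, $1\leq j<J$. In particular $q_j$ and $q_{j-1}$ stay apart there. Let $0\leq\theta_j(t)\leq1$ be smooth, equal to one within distance $\tau$ of $[t_j,t_{j+1}]$, and supported within distance $2\tau$. Let $\chi(y)$ be a cutoff equal to one near zero, whose support is so small that \eqref{eq:gauss} holds on it and that the functions $u_j$ below have disjoint supports. We set
\begin{equation}
\nu:=\sum_j\theta_j\ue^{\Lambda_j/\hbar}\,,\qquad u:=\sum_ju_j\,,\qquad u_j:=\nu^{-1}\theta_j\,\chi(y)\,\ue^{\ui S_j/\hbar}\,,
\end{equation}
where in $u_j$ the variable $y$ refers to the centre of $S_j$.

On the support of $\theta_j$ we have $\ue^{\Lambda_j/\hbar}\leq\nu$. On the support of $\dot\theta_j$ a neighbouring packet dominates, and $\ue^{\Lambda_j/\hbar}\leq\ue^{-c\tau/\hbar}\nu$. Hence $\pa_t^l\nu=O(\hbar^{-l})\nu$, $u=O_1(1)$, and all terms containing derivatives of $\theta_j$ or $\chi$ are exponentially small. The remaining term in $Lu_j$ is $-Eu_j$, and $\abs{y}^l\ue^{-c\abs{y}^2/\hbar}=O(\hbar^{l/2})$. This proves (i) and (ii). At each time one term in $\nu$ is at least $\nu/2$, so (iii) follows from \eqref{eq:gauss}. Finally
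\begin{equation}
\norm{\,\abs{x-q_j}\,u_j}+\norm{(\hat p-p_j)u_j}=O(\sqrt\hbar)\norm{u}\,,
\end{equation}
and since the supports are disjoint we get $d(u(t),Z(t))\leq6r+O(\sqrt\hbar)$.
\end{proof}

We would like to absorb the error into the potential by adding $Lu/u$ to it, but $u$ is far too small away from the packets. We therefore add a wave which is spread over the whole torus, and whose source lies where $u$ is large. Denote by $[f]$ the mean of $f$ over $\T^n$. Let $\chi_1\geq0$ be smooth, zero on $[0,c_0^2/4]$ and one on $[c_0^2,\infty)$, and set
\begin{equation}
\omega:=\chi_1(\abs{u}^2)\big/\big[\chi_1(\abs{u}^2)\big]\,.
\end{equation}
Then $[\omega]=1$, and $\abs{u}\geq c_0/2$ on the support of $\omega$. By (iii) the denominator is at least $c\hbar^{n/2}$ and the support has volume $O(\hbar^{n/2})$ at each time, so that $\omega=O_1(\hbar^{-n/2})$. From now on let $k:=2n(2n+3)$ and
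\begin{equation}
K:=\lceil\hbar^{-2n-3}\rceil\,,\qquad\kappa:=(K,K^2,\dots,K^n)\,,\qquad e_\kappa:=\ue^{\ui(\kappa\cdot x-\hbar\abs{\kappa}^2t/2)}=O_k(1)\,.
\end{equation}

\begin{lem}\label{lem:carrier}
There are functions $a(t,x)=O_1(1)$ and $\mu(t)=O_1(1)$, with $a=0$ at $t=0$ and $a=1+O_1(\hbar)$ for $t\geq\hbar$, such that $F:=e_\kappa a$ satisfies
\begin{equation}
LF=\mu\,\omega\,e_\kappa+O_k(\hbar^N)\,.
\end{equation}
\end{lem}

\begin{proof}
We have $L(e_\kappa a)=e_\kappa(La+\ui\hbar^2\kappa\cdot\nabla a)$. If $j\in\Z^n$ and $0<\abs{j}_\infty<K$, then $\kappa\cdot j$ is a multiple of $K$. It is not zero, since otherwise $K$ would divide the first non-zero component of $j$. In terms of Fourier coefficients we define
\begin{equation}
\mathcal If:=\sum_{0<\abs{j}_\infty<K}\frac{\hat f_j(t)}{\ui\kappa\cdot j}\,\ue^{\ui j\cdot x}\,.
\end{equation}
If $f=O_1(1)$, then $\pa_t^l\hat f_j=O(\hbar^{-l}(1+\hbar\abs{j})^{-s})$ for all $l$ and $s$, and therefore
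\begin{equation}
\mathcal If=O_1(K^{-1}\hbar^{-n})\,,\qquad\kappa\cdot\nabla\mathcal If=f-[f]+O_1(\hbar^\infty)\,.
\end{equation}
Let $a_0$ be a fixed smooth function of $t/\hbar$ which vanishes near $t=0$ and equals one for $t\geq\hbar$, and set
\begin{equation}
a_{l+1}:=\ui\hbar^{-2}\,\mathcal I\big(La_l-[La_l]\,\omega\big)\,.
\end{equation}
Since $L$ preserves the class $O_1(1)$, induction gives $a_l=O_1(\hbar^l)$, and all $a_l$ vanish near $t=0$. Moreover $La_l+\ui\hbar^2\kappa\cdot\nabla a_{l+1}=[La_l]\,\omega+O_1(\hbar^\infty)$. The claim follows with $a=\sum_{l\leq N}a_l$ and $\mu=\sum_{l<N}[La_l]$.
\end{proof}

We can now construct exact solutions.

\begin{prop}\label{prop:steer}
Let $V$ be non-degenerate, $Z$ admissible, $\eps\in(0,1)$ and $m\geq1$. For all sufficiently small $\hbar$ there is a $W\in\cV$ with
\begin{equation}
\norm{W}_{C^m}\leq\hbar^m\qquad\text{and}\qquad\sup_{0\leq t\leq T}d(\psi_\hbar^{V+W}(t),Z(t))<2\eps\,.
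\end{equation}
\end{prop}

\begin{proof}
Let $M=n+(k+1)m+1$. The order $N$ will be taken large, depending only on $n$ and $m$. With $u$ and $F$ from the last two lemmas we set
\begin{equation}
\phi_0:=u+\hbar^MF\,,\qquad W_1:=\hbar^M\mu\,\omega\,e_\kappa/\phi_0\,,\qquad L_1:=L-W_1\,,
\end{equation}
where $W_1=0$ outside the support of $\omega$. On this support $\abs{\phi_0}\geq c_0/4$. Hence $W_1=O_k(\hbar^{M-n})$, and in particular $\norm{W_1}_{C^m}=O(\hbar^{m+1})$. By construction $L_1\phi_0=O_k(\hbar^{N/2})$.

We first treat short times, during which $F$ is switched on and errors are not yet amplified. Let $w$ be the solution of
\begin{equation}
L_1w=-L_1\phi_0\quad\text{for }0\leq t\leq4\hbar\,,\qquad w(0)=\psi_\ini-u(0)\,.
\end{equation}
The potential in $L_1$ is $O_k(1)$, and the free evolution preserves the norms $\norm{w}_s^2=\sum_{\abs{\alpha}\leq s}\norm{(\hbar^k\pa_x)^\alpha w}^2$. Therefore
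\begin{equation}
\norm{w(t)}_s\leq\norm{w(0)}_s+\frac{C_s}{\hbar}\int_0^t\big(\norm{w(t')}_s+\hbar^{N/2}\big)\,\ud t'\,,
\end{equation}
and Gronwall's inequality gives $\norm{w}_s=O(\hbar^{N/2})$ for every $s$. Using Sobolev's inequality, and the equation for the time derivatives, we obtain $w=O_{2k}(\hbar^{N/2-kn})$. Let $\theta$ be a smooth function of $t/\hbar$ which is one for $t\leq2\hbar$ and zero for $t\geq3\hbar$. Then $\phi_1:=\phi_0+\theta w$ and $R_0:=L_1\phi_1$ satisfy
\begin{equation}\label{eq:R0}
\phi_1(0)=\psi_\ini\,,\qquad R_0=0\ \text{ for }t\leq2\hbar\,,\qquad R_0=O_{2k}(\hbar^{N/2-kn})\,.
\end{equation}

It remains to deal with the zeros of $\phi_1$. For $t\geq\hbar$ we define
\begin{equation}
\zeta:=\frac{\phi_1}{\hbar^MF}=1+\frac{u+\theta w}{\hbar^Me_\kappa a}\,,\qquad f:=\Im\zeta\,.
\end{equation}
For large $N$ we have $\zeta=O_{2k}(\hbar^{-M})$ and $\abs{w}+\abs{\nabla w}=O(\hbar^M)$. Where $\abs{\zeta}\leq1/2$ it follows that $u=O(\hbar^M)$, and so $\nabla u=O(\hbar^{M-1})$ by part (ii) of Lemma \ref{lem:approx}. Thus $\nabla\zeta=\ui\kappa(1-\zeta)+O(\hbar^{-1})$ there, and
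\begin{equation}\label{eq:transv}
\abs{\nabla f}\geq\abs{\kappa}/2-O(\hbar^{-1})\geq1\qquad\text{on }\{\abs{\zeta}\leq1/2\}\,.
\end{equation}
On this set we define recursively, for $j=0,\dots,m+1$,
\begin{equation}
\begin{aligned}
w_j&:=-\frac{2R_j}{\hbar^2(j+1)(j+2)\abs{\nabla f}^2}\,,\\
R_{j+1}&:=(j+2)\Big(w_j\big(\ui\hbar\pa_tf+\tfrac{\hbar^2}{2}\Delta f\big)+\hbar^2\nabla w_j\cdot\nabla f\Big)+fL_1w_j\,.
\end{aligned}
\end{equation}
The product rule gives $L_1(w_jf^{j+2})=-R_jf^j+R_{j+1}f^{j+1}$. Let $\chi_2$ be a smooth function on $\C$, supported in $\abs{\zeta}<1/2$ and equal to one for $\abs{\zeta}\leq1/4$, and set
\begin{equation}
\phi_2:=\phi_1+\chi_2(\zeta)\sum_{j=0}^{m+1}w_jf^{j+2}\,.
\end{equation}
By \eqref{eq:R0} the correction vanishes for $\hbar\leq t\leq2\hbar$, and we extend it by zero to $t\leq\hbar$. Then $\phi_2$ is smooth, $L_1\phi_2=0$ for $t\leq2\hbar$, and
\begin{equation}\label{eq:flat}
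L_1\phi_2=R_{m+2}f^{m+2}\qquad\text{on }\{\abs{\zeta}<1/4\}\,.
\end{equation}

The functions $w_j$, $R_j$, $\phi_2-\phi_1$ and $L_1\phi_2$ arise from $R_0$ by linear differential operators whose orders depend only on $m$. By \eqref{eq:transv} and $\zeta=O_{2k}(\hbar^{-M})$, each derivative of their coefficients is bounded by a power of $1/\hbar$ with an exponent which does not depend on $N$. So these functions are $O(\hbar^{N/2-A})$ in $C^m$, where here and below $A$ denotes an exponent depending only on $n$ and $m$. For large $N$ the function $\zeta_2:=\phi_2/(\hbar^MF)$ therefore satisfies $\abs{\zeta_2}\geq\abs{\zeta}/2$, because the correction contains the factor $f^2$ and $\abs{f}\leq\abs{\zeta}$.

We now set $W_2:=L_1\phi_2/\phi_2$ where $t\geq\hbar$ and $\zeta\neq0$, and $W_2:=0$ elsewhere. Where $\abs{\zeta}>1/8$, the derivatives of $W_2$ up to order $m$ are $O(\hbar^{N/2-A})$. Where $0<\abs{\zeta}<1/4$, equation \eqref{eq:flat} gives
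\begin{equation}
W_2=\frac{R_{m+2}}{\hbar^MF}\,\frac{f^{m+2}}{\zeta_2}\,,\qquad\abs{\pa^\alpha_{t,x}W_2}\leq C\hbar^{N/2-A}\abs{\zeta}^{m+1-\abs{\alpha}}\quad\text{for }\abs{\alpha}\leq m\,.
\end{equation}
Since $\zeta$ is Lipschitz continuous, $W_2$ is of class $C^m$ across the zeros of $\zeta$. For large $N$ we have $\norm{W_2}_{C^m}=O(\hbar^{m+1})$.

With $W=W_1+W_2$ we have arrived at $L\phi_2=W\phi_2$ and $\phi_2(0)=\psi_\ini$, which means that $\psi_\hbar^{V+W}=\nu\phi_2$ exactly. Since $\norm{\phi_2-u}=O(\hbar^M)=o(\norm{u})$, we get $d(\psi_\hbar^{V+W}(t),Z(t))\leq\eps+o(1)$ uniformly in $t$. Finally, for fixed $\hbar$ the solution depends continuously on the potential, so we may replace $W$ by a smooth function sufficiently close to it in $C^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
One direction is Theorem \ref{thm:law}. For the other, choose a strictly decreasing sequence $\hbar_m\to0$ in $(0,1)$ such that Proposition \ref{prop:steer} applies, with the given $m\geq2$ and $\eps=1/m$, to all $\hbar\leq\hbar_m$. Use the resulting potential as $W_\hbar$ for $\hbar_{m+1}<\hbar\leq\hbar_m$.
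\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $Y_1,Y_2,\dots$ be dense, in the uniform distance, in the space of continuous curves in phase space. For $i,l\geq1$ the sets
\begin{equation}
\mathcal O_{i,l}:=\Big\{V\in\cV\,:\,\sup_td(\psi^V_\hbar(t),Y_i(t))<1/l\ \text{ for some }\hbar<1/l\Big\}
\end{equation}
are open, so their boundaries are closed and nowhere dense. Let $\mathcal R$ consist of the non-degenerate potentials which lie on none of these boundaries. This set is residual.

Let $V\in\mathcal R$ and let $Z$ be admissible. Given $l$, choose $Y_i$ within distance $1/(2l)$ of $Z$. Proposition \ref{prop:steer}, with $\eps=1/(4l)$ and arbitrary $m$, shows that $V$ lies in the closure of $\mathcal O_{i,l}$, and hence in $\mathcal O_{i,l}$ itself. So there is an $\hbar_l<1/l$ with $\sup_td(\psi^V_{\hbar_l}(t),Z(t))<2/l$. The converse is Theorem \ref{thm:law}.
\end{proof}

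The following examples show what these results mean.
\begin{itemize}
\item[(1)] Let $Q$ be any $C^1$ path with $Q(0)=Q_\ini$ and $\dot Q(0)=P_\ini$. Then $Z=(\dot Q,Q)$ satisfies \eqref{eq:ineq} with equality. For $V\in\mathcal R$ all these curves are limit trajectories, among them the Newtonian trajectory of any other force. In particular, at every time $t\in(0,T]$ every point of phase space is a limit point of the state, and $\la A(x)\ra_{\psi^V_\hbar(t)}$ has no limit for any non-constant continuous function $A$. Since $\mathcal R$ is dense, this happens arbitrarily close to every real potential.

\item[(2)] For any continuous choice of the metric $G(t)$, the solution of \eqref{eq:GS} starting at $Z_\ini$ is admissible. Conversely, let $Z$ be a $C^1$ curve for which \eqref{eq:ineq} is strict, and let $v=\dot Q-P$. Then \eqref{eq:GS} holds with
\begin{equation}
\Im B=I-\frac{vv^T}{\abs{v}^2}+\frac{\nabla\Gamma\,\nabla\Gamma^T}{v\cdot\nabla\Gamma}>0
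\end{equation}
and any symmetric $\Re B$ which maps $v$ to $\dot P+\nabla\Re V$. Thus the trajectory predicted in \cite{GS11} is one of the limits, but so is the trajectory belonging to every other evolution of the metric.

\item[(3)] The PT symmetric potential $V=\ui\sin x$ with $Q_\ini=0$ is non-degenerate, and \eqref{eq:ineq} reads $(\dot Q-P)\cos Q\geq0$. If $P_\ini<0$ the constant curve is admissible. By Theorem \ref{thm:pert} a potential of size $O(\hbar^\infty)$ then holds the packet in place for any prescribed time, although its momentum is not zero. If $P_\ini>0$, no potential of size $O(\hbar)$ can do so.

\item[(4)] If $V$ is real then every continuous curve starting at $Z_\ini$ is admissible, but only the Hamiltonian trajectory is followed \cite{Hep74}. So some non-degeneracy assumption is needed in Theorem \ref{thm:pert}.
\end{itemize}

\section{Schr\"odinger dynamics with time independent potentials}\label{sec:static}

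The perturbations constructed above depend on time. We now show that the absence of an Ehrenfest theorem does not. In this section potentials belong to $C^\infty(\T^n,\C)$ and \eqref{eq:Schr} is solved for all $t\geq0$. We begin with a separable model, in which the maximum of the imaginary part is $n$.

\begin{lem}\label{lem:model}
Let $V_0(x)=\sum_{j=1}^n(\alpha_j\sin x_j+\ui\cos x_j)$ with $\alpha_j\in\R$. For every $\eps\in(0,1)$ there are $W_\hbar\to0$ in $C^\infty(\T^n,\C)$ such that for small $\hbar$ and all $t\geq0$
\begin{equation}
\norm{\psi_\hbar^{V_0+W_\hbar}(t)}\geq\ue^{[n(1-\eps)t-\eps]/\hbar}\norm{\psi_\ini}\,.
\end{equation}
\end{lem}

\begin{proof}
We construct an eigenfunction whose overlap with $\psi_\ini$ is not too small. First let $n=1$. For large real $p_0$ set $\lambda=p_0^2/2+\ui(1-\eps)$ and $\varpi=\sqrt{2(\lambda-V_0)}=p_0+O(1/p_0)$. The functions
\begin{equation}
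\phi_\pm(x):=\varpi^{-1/2}\exp\Big(\pm\frac{\ui}{\hbar}\int_0^x\varpi\Big)
\end{equation}
solve the eigenvalue equation on $\R$, with eigenvalue $\lambda$, for the potential $V_0+\frac{\hbar^2}{2}\varpi^{1/2}(\varpi^{-1/2})''$. Their moduli are comparable to $\ue^{\mp\rho/\hbar}$, where
\begin{equation}
\rho(x):=\int_0^x\Im\varpi=\int_0^x\frac{1-\eps-\cos x'}{\Re\varpi(x')}\,\ud x'\,.
\end{equation}
We have $\rho'(0)<0$ and $\rho(2\pi)>0$, and $\rho=O(1/p_0)$ on bounded intervals. Furthermore $\phi_\pm(x+2\pi)=\mu^{\pm1}\phi_\pm(x)$ with $\abs{\mu}=\ue^{-\rho(2\pi)/\hbar}$.

For small $\delta>0$ let $\chi$ be smooth, equal to one on $[-\delta,2\pi+\delta]$ and supported in $(-2\delta,2\pi+2\delta)$. Let $\Phi$ be the periodisation of $\chi(\phi_++\mu\phi_-)$. For $\abs{x}\leq2\delta$ we have
\begin{equation}
\Phi=\chi(x)(\phi_++\mu\phi_-)+\chi(x+2\pi)(\mu\phi_++\phi_-)\,.
\end{equation}
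The eigenvalue equation fails only where $\delta\leq\pm x<2\delta$. There $\pm\rho\leq-c$, so $\Phi/\phi_\pm-1$ is exponentially small together with all its derivatives. Dividing the error by $\Phi$ we see that $\Phi$ is an exact eigenfunction after an exponentially small smooth change of the potential.

Let $\eta>0$ be small. Since $\rho$ is nowhere locally constant, there is a compact interval $I\subset(0,2\pi)$, within distance $\eta$ of $Q_\ini$ on the circle, on which $2\rho\neq\rho(2\pi)$. We choose $\delta$ such that $I\subset(2\delta,2\pi-2\delta)$. On $I$ one of the terms in $\Phi=\phi_++\mu\phi_-$ dominates exponentially, so $\abs{\pa^l\Phi}\leq C_l\hbar^{-l}\abs{\Phi}$ there. If $p_0$ was taken large enough in terms of $\eta$, then for small $\hbar$ we have $\abs{\Phi}\leq\ue^{\eta/\hbar}$ everywhere and $\abs{\Phi}\geq\ue^{-\eta/\hbar}$ on $I$.

For general $n$ let $\Phi$ be the product of these functions and $I$ the product of the intervals. The eigenvalue $\lambda$ then has imaginary part $n(1-\eps)$. Choose a non-zero smooth $\chi_I\geq0$ supported in the interior of $I$, and set
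\begin{equation}
\tilde\Phi:=\Phi\pm\ue^{-2n\eta/\hbar}\chi_I\overline{\psi_\ini}\,.
\end{equation}
On $I$ the function $\tilde\Phi/\Phi-1$ is exponentially small with all its derivatives. So $\tilde\Phi$ is an eigenfunction with eigenvalue $\lambda$ for a potential $V_0+W_\hbar$, where $W_\hbar\to0$ in $C^\infty$. Since $\abs{\psi_\ini}\geq\frac12\ue^{-C\eta^2/\hbar}$ on $I$, for one of the two signs and small $\hbar$
\begin{equation}
\Big|\int\tilde\Phi\,\psi_\ini\,\ud x\Big|\geq\ue^{-2n\eta/\hbar}\int\chi_I\abs{\psi_\ini}^2\,\ud x\geq\ue^{-C\eta/\hbar}\,,
\end{equation}
with $C$ independent of $\eta$. The Hamiltonian equals its transpose, and hence $\int\tilde\Phi\,\psi(t)\,\ud x=\ue^{-\ui\lambda t/\hbar}\int\tilde\Phi\,\psi_\ini\,\ud x$. For small $\eta$ the claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

The maximum principle transfers this lower bound from the model to general potentials.

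\begin{thm}\label{thm:static}
For all $V$ in a residual subset of $C^\infty(\T^n,\C)$ the function $\Gamma$ attains its maximum at a single point $x_*\neq Q_\ini$, and there is a sequence $\hbar_l\to0$ such that for every $T>0$
\begin{equation}\label{eq:jump}
\int_0^T\big\la\,\abs{x-x_*}^2\big\ra_{\psi^V_{\hbar_l}(t)}\,\ud t\to0\,.
\end{equation}
In particular there is no $T>0$ for which $\psi_\hbar^V$ follows a continuous curve on $[0,T]$ as $\hbar\to0$.
\end{thm}

\begin{proof}
Let $\mathcal U$ be the open dense set of potentials for which $\Gamma$ has a unique maximum point $x_*$, which is non-degenerate and different from $Q_\ini$. Let $\mathcal O_l$ be the open set of $V$ such that
\begin{equation}
\hbar\log\frac{\norm{\psi^V_\hbar(l)}}{\norm{\psi_\ini}}>l\max\Gamma-\frac1l\qquad\text{for some }\hbar<1/l\,.
\end{equation}
By \eqref{eq:norm} this inequality says that $\int_0^l\la\max\Gamma-\Gamma\ra_{\psi(t)}\,\ud t<1/l$. For $V\in\mathcal U$ we have $\max\Gamma-\Gamma\geq c\abs{x-x_*}^2$, so \eqref{eq:jump} holds on $\mathcal U\cap\bigcap_l\mathcal O_l$. A curve followed as $\hbar\to0$ would then have $Q(t)=x_*$ for all $t$, contradicting $Q(0)=Q_\ini$. It remains to show that every $V\in\mathcal U$ lies in the closure of $\mathcal O_l$.

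After translating the coordinates and adding a constant to $V$, we may assume that $x_*=0$ and $V(0)=\ui n$. Take $V_0$ as in Lemma \ref{lem:model}, with the real numbers $\alpha_j=\pa_jV(0)$, and set
\begin{equation}
V_s:=V_0+s(V-V_0)\,,\qquad s\in\C\,.
\end{equation}
We have $V-V_0=O(\abs{x}^2)$, and $\Im V_s\leq n-c\abs{x}^2$ for $s\in[0,1]$. Hence $\Im V_s\leq n$ for all $s$ in a bounded convex open neighbourhood $D\subset\C$ of $[0,1]$. With $W_\hbar$ from Lemma \ref{lem:model} consider
\begin{equation}
h(s):=\hbar\log\frac{\norm{\psi_\hbar^{V_s+W_\hbar}(l)}}{\norm{\psi_\ini}}-l\,(n+\sup\abs{W_\hbar})\,.
\end{equation}
The solution is holomorphic in $s$, so $h$ is subharmonic. By \eqref{eq:norm} we have $h\leq0$ on $D$, and by the lemma $h(0)\geq-(nl+2)\eps$ for small $\hbar$. Let $D'\subset D\setminus\{0\}$ be any closed disc centred at $s=1$. The maximum principle on $D\setminus D'$ gives
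\begin{equation}
h(0)\leq\vartheta\max_{D'}h\,,
\end{equation}
where $\vartheta>0$ is the harmonic measure of $\pa D'$ at the origin, which depends only on $D$ and $D'$. If we choose $\eps$ with $(nl+2)\eps<\vartheta/l$, then for each small $\hbar$ there is an $s\in D'$ with $h(s)>-1/l$, and thus $V_s+W_\hbar\in\mathcal O_l$. Since $D'$ and $\hbar$ can be taken arbitrarily small, $V$ lies in the closure of $\mathcal O_l$.
\end{proof}

\section{Summary}

The programme formulated in \cite{GS11,GS12} asks for the classical dynamics which emerges from a general non-Hermitian Hamiltonian. For generic smooth complex potentials on a torus we have found all continuous limit trajectories of a coherent state, on any finite time interval. They are the solutions, in the sense of \eqref{eq:adm}, of
\begin{equation}
(\dot Q-P)\cdot\nabla\Im V\geq0\,.
\end{equation}
The positivity of the phase space metric therefore survives the semiclassical limit, while its evolution equation, and with it the force, does not. For every non-degenerate potential the same inequality describes exactly which motions can be produced by perturbations that are invisible to all orders in $\hbar$.

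Analytic potentials form a meagre set, so Theorems \ref{thm:gen} and \ref{thm:static} do not conflict with the short time theory of \cite{BLU13,DZ22}. They show that the regularity assumption in such a theory cannot be replaced by smoothness, even if the limiting equations are written entirely on real phase space. We have not determined the full set of limit trajectories for generic time independent potentials. We have also used the torus in an essential way in Lemma \ref{lem:carrier}, where the fast wave has to return to the packet, and we make no claim for potentials on $\R^n$.

\end{document}
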